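\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\WAP}{\mathcal{WAP}}
\newcommand{\AP}{\mathcal{AP}}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cl}{\overline}
\title{When does $\WAP(G)^\ast$ have \\ a normal, virtual diagonal?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We characterize the locally compact groups $G$ for which the dual Banach algebra $\WAP(G)^\ast$ has a normal, virtual diagonal. This happens if and only if $G$ is amenable, the weakly almost periodic compactification of $G$ is a regular semigroup, and its idempotents are cut into chains by finitely many principal ideals. For almost connected groups, we turn this into a structure theorem. In particular, Runde's conjecture that such a group must be minimally weakly almost periodic is false, already for a connected Lie group of dimension five.
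\end{abstract}

\section*{Introduction}

A Banach algebra is amenable precisely when it has a virtual diagonal (\cite{Joh2}), and a von Neumann algebra is Connes-amenable precisely when it has a normal, virtual diagonal (\cite{Eff}). The latter two notions are meaningful for every dual Banach algebra (\cite{Run1}). For the measure algebra of a locally compact group $G$, both are equivalent to the amenability of $G$ (\cite{Run2}, \cite{Run3}).

They part ways for $\WAP(G)^\ast$, the dual of the space of weakly almost periodic functions on $G$. This algebra is Connes-amenable if and only if $G$ is amenable (\cite{Run4}; see also \cite{CSS}). The main theorem of V.\ Runde's paper \cite{Run5} states that it has no normal, virtual diagonal if $G$ is a non-compact $[\mathrm{SIN}]$-group. Runde also showed that it does have one if $G$ is amenable and minimally weakly almost periodic in the sense of \cite{Chou2}, i.e.\ $\WAP(G)=\AP(G)+\C_0(G)$, and he conjectured that there are no other examples. We know of no later progress on this question.

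In this paper, we settle it for all locally compact groups. Let $G_\WAP$ be the weakly almost periodic compactification of $G$. We show in Theorem \ref{main} that $\WAP(G)^\ast$ has a normal, virtual diagonal if and only if $G$ is amenable, $G_\WAP$ is regular, and there is a finite set $\Phi$ of idempotents of $G_\WAP$ such that any two idempotents lying below the same members of $\Phi$ are comparable. Such a group is necessarily $\sigma$-compact and totally minimal, and it is compact if it has a compact, invariant neighborhood of the identity. This contains the theorem of \cite{Run5}, which we do not use.

For almost connected groups, the criterion becomes purely group theoretic (Theorem \ref{conn}). Up to finite index and compact, normal subgroups, the groups in question are the semidirect products $N\rtimes K$, where $N$ is a simply connected, nilpotent Lie group and $K$ is a compact, connected Lie group which fixes no non-zero vector and only finitely many ideals of the Lie algebra of $N$. Many of them are not minimally weakly almost periodic. For totally disconnected groups, $G_\WAP$ may even have infinitely many idempotents while $\WAP(G)^\ast$ has a normal, virtual diagonal of norm one (Example \ref{chain}).

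The model for our necessary conditions is the theorem of J.\ Duncan and A.\ L.\ T.\ Paterson (\cite{DP}) that a semigroup $S$ with amenable $\ell^1(S)$ is regular and has finitely many idempotents. N.\ Spronk (\cite{Spr2}) obtained a related finiteness theorem for operator amenable Fourier--Stieltjes algebras. In our setting, a diagonal can be tested only against separately continuous functions. This makes infinite chains of idempotents possible. For connected groups, the structure of $G_\WAP$ and its relation to total minimality go back to W.\ Ruppert (\cite{Rup}) and M.\ Mayer (\cite{May1}, \cite{May2}); see \cite{Lei} for algebraic groups.

\section{Normal, virtual diagonals and the semigroup $G_\WAP$}

Let $S$ be a compact, semitopological semigroup with identity $1$. Then $M(S)=\C(S)^\ast$ is a dual Banach algebra under convolution. The bounded, separately $w^\ast$-continuous, bilinear forms on $M(S)$ can be identified with the commutative $C^\ast$-algebra $\SC(S\times S)$ of bounded, separately continuous functions on $S\times S$ (\cite[Proposition 2.5]{Run2}). For $f\in\SC(S\times S)$, $\mu\in M(S)$, and $h\in\C(S)$, let
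\[
 (f\cdot\mu)(u,v):=\int f(ru,v)\,d\mu(r),\qquad (\mu\cdot f)(u,v):=\int f(u,vr)\,d\mu(r),
\]
and $(\Delta^\ast h)(u,v):=h(uv)$. For $\M\in\SC(S\times S)^\ast$, let
\[
 \la f,\mu\cdot\M\ra:=\la f\cdot\mu,\M\ra,\quad \la f,\M\cdot\mu\ra:=\la\mu\cdot f,\M\ra,\quad \la h,\Delta_\sigma\M\ra:=\la\Delta^\ast h,\M\ra.
\]
The map $\Delta_\sigma:\SC(S\times S)^\ast\to M(S)$ is a bimodule homomorphism.

\begin{definition}
A \emph{normal, virtual diagonal} for $M(S)$ is an element $\M\in\SC(S\times S)^\ast$ such that $\Delta_\sigma\M=\delta_1$ and $\mu\cdot\M=\M\cdot\mu$ for all $\mu\in M(S)$.
\end{definition}

We need the following form of the measurability theorem of \cite{Joh0}.

\begin{lemma}\label{lusin}
Let $f\in\SC(S\times S)$, let $\lambda\in M(S)$ be positive, and let $\epsilon>0$. Then there is a compact set $K\subset S$ with $\lambda(S\setminus K)<\epsilon$ such that $f$ is continuous on $K\times S$. The same holds for $S\times K$. In particular, $f$ is measurable for each Radon measure on $S\times S$.
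\end{lemma}

\begin{proof}
By Grothendieck's theorem, the map $u\mapsto f(u,\cdot)$ from $S$ to $\C(S)$ is weakly continuous. A finite Radon measure for the weak topology of a Banach space is concentrated on a countable union of norm compact sets (\cite[466A]{Fre}). Apply this to the image of $\lambda$, and let $K$ be the preimage of a sufficiently large norm compact set. The map is norm continuous on $K$.
\end{proof}

For a locally compact group $G$, the character space $G_\WAP$ of $\WAP(G)$ is a compact, semitopological semigroup, and $\WAP(G)^\ast=M(G_\WAP)$. Bars denote closures in $G_\WAP$. A semigroup $S$ is \emph{regular} if $s\in sSs$ for all $s\in S$. We write $E(S)$ for its set of idempotents. We use the following facts, where $S=G_\WAP$; see \cite{BJM} and \cite{Rup} for the first three.

\begin{description}
\item[(W1)] $G$ is open and dense in $S$, and $S\setminus G$ is an ideal. Multiplication is jointly continuous on $G\times S$ and on $S\times G$, so that weakly almost periodic functions are left and right uniformly continuous. Inversion extends to a continuous involution of $S$. Every continuous homomorphism from $G$ into a compact, semitopological semigroup extends to $S$. The character space of a translation invariant, unital $C^\ast$-subalgebra of $\WAP(G)$ is a semitopological quotient semigroup of $S$.
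\item[(W2)] A bounded, continuous function $h$ lies in $\WAP(G)$ if and only if $\lim_i\lim_jh(a_ib_j)=\lim_j\lim_ih(a_ib_j)$ for all sequences in $G$ for which both sides exist.
\item[(W3)] A non-empty, compact, semitopological semigroup $T$ contains an idempotent $e$ such that $eTe$ is a group. Every subgroup of $T$ is a topological group.
\item[(W4)] The involution fixes each idempotent of $S$. If $S$ is regular, then its idempotents commute (\cite[Fact 2.12]{BIT}).
\end{description}

Let $H$ be an open subgroup of $G$. It follows routinely from (W2) that functions in $\WAP(H)$, extended by zero, lie in $\WAP(G)$ (see \cite{Chou1}). Hence $\cl H$ is open and closed in $S$ and can be identified with $H_\WAP$. Separate continuity, applied to the indicator function of $\cl H$, yields
\begin{equation}\label{clopen}
 ru\in\cl H\iff u\in\cl H\iff ur\in\cl H\qquad(r\in\cl H,\ u\in S).
\end{equation}
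If $H$ is also normal and of finite index, then $\cl H$ is the preimage of the identity under $S\to G/H$, and so contains $E(S)$.

\begin{lemma}\label{open}
Let $H$ be an open subgroup of $G$. If $\WAP(G)^\ast$ has a normal, virtual diagonal, then so does $\WAP(H)^\ast$. The converse holds if $H$ has finite index.
\end{lemma}

\begin{proof}
Let $T:=\cl H$, and let $R$ be a set of representatives for the cosets $Hc$. The sets $Tc$ with $c\in R$ are open, closed, and pairwise disjoint, and so are the sets $c^{-1}T$. For $f\in\SC(T\times T)$, define
\[
 \tilde f(u,v):=f(uc^{-1},cv)\qquad(c\in R,\ u\in Tc,\ v\in c^{-1}T),
\]
and $\tilde f:=0$ elsewhere on $S\times S$. Each section of $\tilde f$ involves at most one $c$, so that $\tilde f\in\SC(S\times S)$. By (\ref{clopen}), the map $f\mapsto\tilde f$ is a homomorphism of $M(T)$-bimodules. If $h\in\C(T)$ has zero extension $\tilde h$, then $(\Delta^\ast h)^\sim$ and $\Delta^\ast\tilde h$ agree on $G\times G$, and hence everywhere. Thus $f\mapsto\la\tilde f,\M\ra$ is a normal, virtual diagonal for $M(T)$ whenever $\M$ is one for $M(S)$.

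For the converse, the first part allows us to suppose that $H$ is normal. Let $\M_0$ be a normal, virtual diagonal for $M(T)$, acting on $\SC(S\times S)$ by restriction, and let
\[
 \M:=\frac1{|R|}\sum_{c\in R}\delta_c\cdot\M_0\cdot\delta_{c^{-1}}.
\]
Each summand commutes with $M(T)$ and depends only on the coset of $c$. Hence $\M$ commutes with $M(T)$ and with $\delta_x$ for $x\in G$. Since $M(S)=\sum_c\delta_c\ast M(T)$ and $\Delta_\sigma\M=\delta_1$, we are done.
\end{proof}

\section{Groups for which $G_\WAP$ is regular}

The first lemma is a two-sided variant of the familiar construction of weakly almost periodic functions on translation-compact sets (see \cite{Chou1} and \cite{FG}). It does not require invariant neighborhoods.

\begin{lemma}\label{thin}
Let $V$ be a compact, symmetric neighborhood of $1$ in $G$, let $(x_n)$ be a sequence in $G$ that is not relatively compact, and let $B:=\bigcup_nVx_nV$. Suppose that there is a compact set $C$ such that $aB\cap B$ and $Ba\cap B$ are relatively compact for each $a\in G\setminus C$. Then $G_\WAP$ is not regular.
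\end{lemma}

\begin{proof}
Choose a continuous $\phi:G\to[0,1]$ supported in $V$ with $\phi(1)=1$, and let
\[
 h(x):=\sup\{\phi(y)\phi(z):y,z\in G,\ n\in\mathbb N,\ x=yx_nz\}.
\]
Like $\phi$, the function $h$ is left and right uniformly continuous. It vanishes off $B$, and $h(x_n)=1$.

Let $(a_i)$ and $(b_j)$ be nets in $G$ tending to infinity, and assume that $\lim_i\lim_jh(a_ib_j)>0$. For each large $i$, we then have $a_ib_j\in B$ for all large $j$. Choose two such indices $i,i'$ with $a:=a_{i'}a_i^{-1}\notin C$. Then $a_{i'}b_j\in aB\cap B$ for all large $j$, which is impossible. So this iterated limit is zero whenever it exists. By symmetry, so is the other one. If one of two sequences has a cluster point in $G$, then their iterated limits agree by uniform continuity. By (W2), we conclude that $h\in\WAP(G)$.

We have also shown that $h(uv)=0$ for $u,v\in S\setminus G$, where $S=G_\WAP$. Choose $s\in S\setminus G$ in the closure of $\{x_n:n\in\mathbb N\}$. Then $h(s)=1$, whereas $h$ vanishes on $sSs$.
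\end{proof}

Recall that $G$ is \emph{totally minimal} if no Hausdorff quotient of $G$ admits a strictly coarser Hausdorff group topology.

\begin{proposition}\label{reg}
Let $G$ be a locally compact group.
\begin{enumerate}
\item Regularity of $G_\WAP$ passes to open subgroups and to Hausdorff quotients of $G$.
\item If $G_\WAP$ is regular, then the normalizer of each compact neighborhood of $1$ is relatively compact. In particular, $G$ has compact center.
\item If $H_\WAP$ is regular for each open, $\sigma$-compact subgroup $H$, then $G$ is $\sigma$-compact.
\item If $G_\WAP$ is regular, then $G$ is $\sigma$-compact and totally minimal.
\end{enumerate}
\end{proposition}

\begin{proof}
(i): If $s\in\cl H$ and $s=sts$, then $t\in\cl H$ by (\ref{clopen}). Moreover, $(G/N)_\WAP$ is a homomorphic image of $G_\WAP$.

For the remaining parts, let $V$ be a compact, symmetric neighborhood of $1$. Note that $aVx_nV$ meets $Vx_mV$ only if
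\begin{equation}\label{meet}
 a\in Vx_mV^2x_n^{-1}V,
\end{equation}
and that $Vx_nVa$ meets $Vx_mV$ only if $a\in Vx_n^{-1}V^2x_mV$. Set
\[
 K(x):=VxV^2x^{-1}V\cup Vx^{-1}V^2xV,\qquad F_n:=V\cup\{x_1^{\pm1},\dots,x_{n-1}^{\pm1}\}.
\]
We claim that Lemma \ref{thin} applies if $C$ is compact and
\begin{equation}\label{sparse}
 x_n\notin F_n^{11}\quad\text{and}\quad K(x_m)\cap K(x_n)\subset C\qquad(m,n\in\mathbb N,\ m\ne n).
\end{equation}
The sequence is not relatively compact because $x_n\notin x_mV$ for $m<n$. Let $a\notin C$. At most one pair with $m=n$ satisfies (\ref{meet}). All pairs with $m\neq n$ that satisfy (\ref{meet}) have the same value of $\max(m,n)$: otherwise, equating two expressions for $a$ would give $x_k\in F_k^{11}$ for the larger maximum $k$. Hence $aB\cap B$ is relatively compact. The same argument applies to $Ba\cap B$.

(ii): We may suppose that the neighborhood is symmetric, and call it $V$. If its normalizer is not relatively compact, we can inductively choose $x_n\notin F_n^{11}$ in the normalizer. Then (\ref{sparse}) holds with $C=V^4$.

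(iii): Assume that $G$ is not $\sigma$-compact. Choose $(y_\xi)_{\xi<\omega_1}$ such that $y_\xi$ is not in the subgroup generated by $V$ and the earlier $y_\eta$. Let $H_0$ be the subgroup generated by $V$. Each $K(y_\xi)$ meets only finitely many left cosets of $H_0$. By the $\Delta$-system lemma, there are an uncountable set of indices and a finite set $F\subset G$ such that $K(y_\xi)\cap K(y_\eta)\subset FH_0$ for distinct indices in that set. Each compact set $K(y_\xi)\cap FH_0$ lies in some $FV^k$, and uncountably many of the indices share the same $k$. An increasing sequence of these indices yields a sequence $(x_n)$ satisfying (\ref{sparse}) with $C=FV^k$. Lemma \ref{thin} now applies in the open, $\sigma$-compact subgroup generated by $V$ and the $x_n$, which is a contradiction.

(iv): By (i) and (iii), $G$ is $\sigma$-compact. By (i), it suffices to rule out a strictly coarser Hausdorff group topology $\tau$ on $G$ itself. Assume that $\tau$ exists. Since the two topologies agree on compact sets, no $\tau$-neighborhood of $1$ is relatively compact in $G$. Let $K_1\subset K_2\subset\cdots$ be compact sets whose interiors cover $G$, and let $C:=V^5$. The set $K_n\setminus\operatorname{int}C$ is compact, hence $\tau$-closed, and it misses $V^4$. By the compactness of $V$, there are symmetric $\tau$-neighborhoods $W_1\supset W_2\supset\cdots$ of $1$ such that
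\[
 VW_nV^2W_nV\cap(K_n\setminus\operatorname{int}C)=\varnothing.
\]
Choose $x_n\in W_n\setminus K_n$. If $a\in K_k\setminus C$ satisfies (\ref{meet}), then $\min(m,n)<k$. Therefore $aB\cap B$ lies in the compact set $\bigcup_{n<k}(aVx_nV\cup Vx_nV)$. The same argument applies to $Ba\cap B$. This contradicts Lemma \ref{thin}.
\end{proof}

For a central idempotent $e$ of $G_\WAP$, we consider the closed, normal subgroup
\[
 N_e:=\{x\in G:xe=e\}.
\]
For the general theory of central idempotents and the group topologies they induce, see \cite{Spr1}.

\begin{proposition}\label{central}
Let $S=G_\WAP$ be regular, and let $e\in E(S)$ be central. Then:
\begin{enumerate}
\item $Ge$ is the group of units of $eS$, it is open in $eS$, and $xN_e\mapsto xe$ is a topological isomorphism of $G/N_e$ onto $Ge$;
\item $e$ is the zero element of $\cl{N_e}$, and is thus determined by $N_e$.
\end{enumerate}
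\end{proposition}

\begin{proof}
(i): By (W3) and total minimality, $G/N_e\to Ge$ is a topological isomorphism. Thus $Ge$ is locally compact. Being dense in $eS$, it is open there. If $s$ is a unit of $eS$, then $sGe$ is open in $eS$ as well. It therefore meets $Ge$, so that $s\in Ge$.

(ii): Clearly, $te=e$ for $t\in\cl{N_e}$. Let $U$ be a compact neighborhood of $1$. By (i), $\{t\in S:te\in Ue\}$ is a neighborhood of $e$ in $S$. Its intersection with $G$ is $UN_e$. Hence $e\in\cl{UN_e}=U\cl{N_e}$. Letting $U$ shrink, we obtain $e\in\cl{N_e}$.
\end{proof}

If $S=G_\WAP$ is regular, then $E(S)$ is a semilattice by (W4), ordered by $e\le f\iff ef=e$. The group $G$ acts on it by conjugation. An \emph{antichain} is a set of pairwise incomparable elements.

\begin{proposition}\label{acc}
Let $S=G_\WAP$ be regular, and suppose that $E(S)$ has no infinite antichain. Then each idempotent has only finitely many conjugates, and each non-empty chain in $E(S)$ has a greatest element.
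\end{proposition}

\begin{proof}
Suppose that $e\in E(S)$ has finitely many conjugates. Its centralizer then contains an open, normal subgroup $H$ of finite index in $G$. The semigroup $\cl H=H_\WAP$ is regular and contains $E(S)$, and $e$ is central in it. By Proposition \ref{central}(i), $e$ is isolated in $\{f\in E(S):f\le e\}$.

Regard a non-empty chain $\Gamma\subset E(S)$ as an increasing net, and let $e$ be a cluster point. By separate continuity, $fe=f$ for $f\in\Gamma$, and hence $e^2=e$. So $e$ is an upper bound for $\Gamma$ in the closure of $\Gamma$. If $e$ has finitely many conjugates, the first paragraph shows that $e\in\Gamma$.

Let $X$ be the set of idempotents with infinitely many conjugates. By the above, every non-empty chain in $X$ has an upper bound in $X$. If $X\ne\varnothing$, it thus has a maximal element. The conjugates of this element are also maximal in $X$, so they form an infinite antichain. Hence $X=\varnothing$, and both assertions follow.
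\end{proof}

\begin{definition}
Let $E$ be a semilattice.
\begin{enumerate}
\item $E$ is \emph{piecewise linear} if there is a finite set $\Phi\subset E$ such that any two elements of $E$ lying below exactly the same members of $\Phi$ are comparable.
\item A \emph{tower} in $E$ is a finite or infinite sequence of pairs $(a_k,b_k)$ such that $a_k$ and $b_k$ are incomparable and $a_{k+1},b_{k+1}\le a_kb_k$.
\end{enumerate}
\end{definition}

Finite semilattices and chains are piecewise linear. A piecewise linear semilattice is a finite union of chains.

\begin{lemma}\label{order}
A semilattice $E$ with no infinite, strictly increasing sequence, no infinite antichain, and no infinite tower is piecewise linear.
\end{lemma}

\begin{proof}
Call $U\subset E$ \emph{good} if there is a finite $\Phi\subset E$ such that any two elements of $U$ lying below the same members of $\Phi$ are comparable. Chains are good, and so are subsets of good sets. If $U\cap Ea$ and $U\setminus Ea$ are good for some $a\in E$, then $U$ is good.

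There is no infinite sequence $U_1\supsetneq U_2\supsetneq\cdots$ of upward closed sets. Indeed, elements $e_n\in U_n\setminus U_{n+1}$ would satisfy $e_m\not\ge e_n$ for $m<n$, and Ramsey's theorem would produce an infinite antichain or a strictly increasing subsequence.

Assume that $E$ is not good, and let $U$ be minimal among the upward closed sets that are not good. For $a\in U$, the set $U\setminus Ea$ is good by minimality, so that $U\cap Ea$ is not. It follows that $U\cap Ea$ is not a chain. It also follows that $U\cap Ea\not\subset U\setminus Eb$ for $b\in U$, so that $ab\in U$. We can therefore choose incomparable $a_1,b_1\in U$, then incomparable $a_2,b_2\in U\cap Ea_1b_1$, and so on. This gives an infinite tower.
\end{proof}

\section{Obstructions to normal, virtual diagonals}

The following analog of the theorem of \cite{DP} does not involve a group.

\begin{theorem}\label{metric}
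Let $T$ be a compact, metrizable, semitopological semigroup with identity such that $M(T)$ has a normal, virtual diagonal $\M$. Let $E\subset T$ be a commutative semigroup of idempotents. Then:
\begin{enumerate}
\item $T$ is regular;
\item every antichain in $E$ has at most $\|\M\|$ elements;
\item every tower in $E$ has at most $\|\M\|$ terms.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a metric $d$ for $T$. We repeatedly use the following observation. Let $Z\subset T\times T$ be closed, let $F\in\SC(T\times T)$ vanish on $Z$, and let $w$ be a bounded function that is continuous off $Z$. Then $Fw\in\SC(T\times T)$.

(i): Assume that $s\notin sTs$. Since $sTs$ is compact, there is $h\in\C(T)$ vanishing on $sTs$ with $h(s)=1$. Then $\Delta^\ast h$ vanishes on $Z:=sT\times Ts$. Define $f:=0$ on $Z$ and
\[
 f(u,v):=h(uv)\,\frac{d(v,Ts)}{d(v,Ts)+d(u,sT)}\qquad((u,v)\notin Z).
\]
Then $f\in\SC(T\times T)$. For all $u,v\in T$, we have $f(su,v)=h(suv)$ and $f(u,vs)=0$. Hence
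\[
 1=h(s)=\la f\cdot\delta_s,\M\ra=\la\delta_s\cdot f,\M\ra=0,
\]
a contradiction.

(ii): Note that $\|\M\|\ge1$. Let $a_1,\dots,a_n$ be an antichain with $n\ge2$, so that $a_i\notin Ta_j$ for $i\ne j$. The closed left ideal $Y:=\bigcup_{i\ne j}(Ta_i\cap Ta_j)$ contains none of the $a_i$. Define $\theta_i:=0$ on $Y$ and
\[
 \theta_i(v):=\frac{\prod_{j\ne i}d(v,Ta_j)}{\sum_k\prod_{j\ne k}d(v,Ta_j)}\qquad(v\notin Y).
\]
These functions form a continuous partition of unity on $T\setminus Y$, and $\theta_i=1$ on $Ta_i\setminus Y$. Let $g_i:T\to[0,1]$ be any continuous function vanishing on $Y$ with $g_i(a_i)=1$. Then $f_i(u,v):=g_i(uv)\theta_i(v)$ is separately continuous, by the observation with $Z=T\times Y$. Moreover, $f_i(u,va_i)=g_i(uva_i)$. Therefore
\begin{equation}\label{one}
 \la f_i\cdot\delta_{a_i},\M\ra=\la\delta_{a_i}\cdot f_i,\M\ra=g_i(a_i)=1.
\end{equation}
Since $(f_i\cdot\delta_{a_i})(u,v)=g_i(a_iuv)\theta_i(v)$, the sum of the functions $f_i\cdot\delta_{a_i}$ has norm at most one. Hence $n\le\|\M\|$.

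(iii): Let $|\M|$ be the total variation of $\M$, and define a positive measure $\nu$ on $T$ by $\int h\,d\nu:=\la\Delta^\ast h,|\M|\ra$. Then $\nu(T)=\|\M\|$. For $a\in E$, let $P_a:=\{t\in T:at=a\}$. We claim that
\begin{equation}\label{symm}
 \nu(P_a\mathbin{\triangle}P_b)\ge1\qquad\text{if $a,b\in E$ are incomparable.}
\end{equation}
Use the notation from (ii) with $a_1=a$ and $a_2=b$, and regard $\theta_1,\theta_2$ as functions of the second variable. Let $p(t):=g_1(at)$ and $q(t):=g_2(bt)$. Both functions vanish on $Y$. By (\ref{one}),
\[
 \la(\Delta^\ast p)\theta_1,\M\ra=1=\la(\Delta^\ast q)\theta_2,\M\ra.
\]
Also, $(\Delta^\ast q)(\theta_1+\theta_2)=\Delta^\ast q$ and $\la\Delta^\ast q,\M\ra=q(1)=1$. Thus $\la(\Delta^\ast q)\theta_1,\M\ra=0$, and
\[
 1=\la(\Delta^\ast(p-q))\theta_1,\M\ra\le\int|p-q|\,d\nu.
\]
Now let $g_1$ and $g_2$ decrease to the indicator functions of $\{a\}$ and $\{b\}$. This proves (\ref{symm}).

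For a tower and $k<l$, we have $P_{a_k}\cup P_{b_k}\subset P_{a_l}\cap P_{b_l}$. So the sets $P_{a_k}\mathbin{\triangle}P_{b_k}$ are pairwise disjoint, and (iii) follows from (\ref{symm}).
\end{proof}

\begin{corollary}\label{nec}
Let $G$ be a locally compact group such that $\WAP(G)^\ast$ has a normal, virtual diagonal $\M$. Then $S=G_\WAP$ is regular, and antichains and towers in $E(S)$ have at most $\|\M\|$ terms.
\end{corollary}

\begin{proof}
Suppose first that $G$ is $\sigma$-compact. By uniform continuity, the two-sided translates of a function in $\WAP(G)$ form a norm separable set. By (W1), any finitely many functions in $\C(S)$ therefore factor through a continuous homomorphism $\pi$ of $S$ onto a compact, metrizable, semitopological semigroup $T$. Since $\pi$ maps $M(S)$ onto $M(T)$, the functional $f\mapsto\la f\circ(\pi\times\pi),\M\ra$ is a normal, virtual diagonal for $M(T)$. Its norm is at most $\|\M\|$.

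If $s\notin sSs$, choose $\pi$ such that $\pi(s)\notin\pi(sSs)=\pi(s)T\pi(s)$. This contradicts Theorem \ref{metric}(i), so $S$ is regular. Given a finite antichain or tower in $E(S)$, choose $\pi$ injective on the finite semilattice that it generates, and apply Theorem \ref{metric}(ii) or (iii).

Now let $G$ be arbitrary. By Lemma \ref{open} and the case just treated, $H_\WAP$ is regular for each open, $\sigma$-compact subgroup $H$. By Proposition \ref{reg}(iii), $G$ is $\sigma$-compact after all.
\end{proof}

\section{The characterization}

We begin with the diagonal that was used for $M(G)$ in \cite{Run3} and push it toward a chain of idempotents, one idempotent at a time.

\begin{lemma}\label{state}
Let $G$ be amenable, let $S=G_\WAP$ be regular, and let $\Gamma$ be a (possibly empty) chain of central idempotents of $S$. Then there is a state $\M_\Gamma$ of $\SC(S\times S)$ with $\Delta_\sigma\M_\Gamma=\delta_1$ that commutes with $M(G)$ and with $\delta_e$ for all $e\in\Gamma$.
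\end{lemma}

\begin{proof}
For a probability density $\omega\in L^1(G)$, define a state $D_\omega$ by
\[
 \la f,D_\omega\ra:=\int f(x,x^{-1})\,d\omega(x).
\]
The integral exists by Lemma \ref{lusin}, and $\Delta_\sigma D_\omega=\delta_1$. For $\mu\in M(G)$, Lemma \ref{lusin} and Fubini's theorem give
\[
 \la f,\mu\cdot D_\omega-D_\omega\cdot\mu\ra=\iint f(y,y^{-1}r)\,d(\delta_r\ast\omega-\omega)(y)\,d\mu(r).
\]
Consequently, all $D=D_{\omega\ast\delta_y}$ with $y\in G$, and all their $w^\ast$-limits, satisfy
\begin{equation}\label{reiter}
 \|\mu\cdot D-D\cdot\mu\|\le\int\|\delta_r\ast\omega-\omega\|\,d|\mu|(r).
\end{equation}

Let $e_1>\dots>e_k$ be elements of $\Gamma$, so that $N_{e_1}\subset\dots\subset N_{e_k}$. By Proposition \ref{central}(ii), there is an ultrafilter on $N_{e_j}$ that converges to $e_j$. Let $y_j$ run along this ultrafilter. Then also $y_j^{-1}\to e_j$ by (W4). Form the iterated $w^\ast$-limit
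\[
 D:=\lim_{y_k}\cdots\lim_{y_1}D_{\omega\ast\delta_{y_k\cdots y_1}}.
\]
We claim that $D$ commutes with $\delta_e$ for $e=e_j$ and each $j$. Fix $y_k,\dots,y_{j+1}$, and let $\rho:=\omega\ast\delta_{y_k\cdots y_{j+1}}$ and $z:=y_j\cdots y_1\in N_e$. For $f\in\SC(S\times S)$, define
\[
 F_1(t):=\int f(ex,tx^{-1})\,d\rho(x),\qquad F_2(t):=\int f(xt,x^{-1}e)\,d\rho(x)\qquad(t\in S).
\]
By Lemma \ref{lusin} and (W1), there are compact sets $K\subset G$ with $\rho(K)$ arbitrarily close to $1$ such that both integrands are continuous on $K\times S$. Hence $F_1$ and $F_2$ are continuous. Since $e$ is central and $ze=e$, we have
\[
 \la f\cdot\delta_e,D_{\rho\ast\delta_z}\ra=F_1(z^{-1})\qquad\text{and}\qquad\la\delta_e\cdot f,D_{\rho\ast\delta_z}\ra=F_2(z).
\]
Under $\lim_{y_j}\cdots\lim_{y_1}$, both $z$ and $z^{-1}$ tend to $e_1\cdots e_j=e$. As $F_1(e)=F_2(e)$, the two expressions have the same limit. Taking the remaining limits proves the claim.

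Since $G$ is amenable, there is a net $(\omega_\alpha)$ with $\|\delta_r\ast\omega_\alpha-\omega_\alpha\|\to0$ uniformly for $r$ in compact sets (see \cite{Pat}). The states $D$ obtained from $\omega_\alpha$ and the finite subsets of $\Gamma$ form a net. By (\ref{reiter}) and the claim, each $w^\ast$-cluster point of this net has the required properties.
\end{proof}

We now come to our main result.

\begin{theorem}\label{main}
For a locally compact group $G$ and $S=G_\WAP$, the following are equivalent:
\begin{enumerate}
\item $\WAP(G)^\ast$ has a normal, virtual diagonal.
\item $G$ is amenable, $S$ is regular, and $E(S)$ contains neither an infinite antichain nor an infinite tower.
\item $G$ is amenable, $S$ is regular, and $E(S)$ is piecewise linear.
\end{enumerate}
In this case, there is a normal, virtual diagonal of norm one if and only if $E(S)$ is a chain.
\end{theorem}

\begin{proof}
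(i) $\Longrightarrow$ (ii): The algebra $\WAP(G)^\ast$ is Connes-amenable, so that $G$ is amenable by \cite[Proposition 4.11]{Run4}. The rest is Corollary \ref{nec}.

(ii) $\Longrightarrow$ (iii): Combine Proposition \ref{acc} and Lemma \ref{order}.

(iii) $\Longrightarrow$ (i): Let $E:=E(S)$, and let $\Phi$ be as in the definition of piecewise linearity. Since $E$ is a finite union of chains, Proposition \ref{acc} applies.

We first make the idempotents central. There is an open, normal subgroup $H$ of finite index that centralizes $\Phi$. For $x\in H$ and $e\in E$, the idempotents $e$ and $xex^{-1}$ lie below the same members of $\Phi$, so they are comparable. They are equal, for otherwise $e$ would have infinitely many conjugates $x^nex^{-n}$. Thus $H_\WAP=\cl H$ is regular, its set of idempotents is $E$, and these are central in it. By Lemma \ref{open}, we may suppose that $H=G$.

Now if $s=sts$, then the central idempotents $st$ and $ts$ both equal their product. So $s$ is a unit of $eS$ for $e=st$. By Proposition \ref{central}, $S$ is the disjoint union of the groups $Ge\cong G/N_e$ with $e\in E$.

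Next, we show that $E$ is countable. Otherwise $E$ contains an uncountable chain, and so, by Proposition \ref{acc}, a strictly decreasing family $(e_\xi)_{\xi<\omega_1}$. The groups $N_\xi:=N_{e_\xi}$ increase with $\xi$. Let $V$ be a compact neighborhood of $1$. If $N_{\xi+1}\subset N_\xi V$, then
\[
 e_{\xi+1}=e_{\xi+1}e_\xi\in\cl{N_{\xi+1}}\,e_\xi\subset Ve_\xi\subset Ge_\xi,
\]
which is impossible. So we can choose $x_\xi\in N_{\xi+1}\setminus N_\xi V$. Then $x_\eta^{-1}x_\xi\notin V$ for $\eta<\xi$, so that each compact set contains only finitely many $x_\xi$. But $G$ is $\sigma$-compact by Proposition \ref{reg}(iv), a contradiction.

Every measure on $S$ is therefore a norm convergent sum of measures on the $\sigma$-compact sets $Ge$. Each compact subset of $Ge$ is the image of a compact subset of $G$, so measures supported on it lift to $G$. It follows that the spaces $M(G)\ast\delta_e$ with $e\in E$ span a norm dense subspace of $M(S)$.

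For $I\subset\Phi$, let $\Gamma_I$ be the chain of all $e\in E$ with $\{\phi\in\Phi:e\le\phi\}=I$, and form the convolution product
\[
 p_I:=\prod_{\phi\in I}\delta_\phi\ast\prod_{\phi\in\Phi\setminus I}(\delta_1-\delta_\phi).
\]
The $p_I$ are central idempotents of $M(S)$ with sum $\delta_1$. With the states from Lemma \ref{state}, define
\[
 \M:=\sum_{I\subset\Phi}p_I\cdot\M_{\Gamma_I}\cdot p_I.
\]
Then $\Delta_\sigma\M=\sum_Ip_I=\delta_1$, and $\M$ commutes with $M(G)$. Let $e\in E$ and $I\subset\Phi$, and set $e':=e\prod_{\phi\in I}\phi$. Then $p_I\ast\delta_e=p_I\ast\delta_{e'}$. If $e'\le\phi$ for some $\phi\in\Phi\setminus I$, this measure is zero. Otherwise $e'\in\Gamma_I$. In either case, $\delta_e$ commutes with $p_I\cdot\M_{\Gamma_I}\cdot p_I$. So $\M$ commutes with a norm dense subspace of $M(S)$, and is a normal, virtual diagonal.

Finally, if $E$ is a chain, we may take $\Phi=\varnothing$ and $H=G$, and $\M$ is a state. If $E$ is not a chain, every normal, virtual diagonal has norm at least two by Corollary \ref{nec}.
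\end{proof}

Together with Proposition \ref{reg}, this yields the following extension of the main theorem of \cite{Run5}.

\begin{corollary}
The algebra $\WAP(G)^\ast$ has no normal, virtual diagonal if $G$ is not $\sigma$-compact, or if some Hausdorff quotient $Q$ of an open subgroup of $G$ has one of the following properties:
\begin{enumerate}
\item $Q$ is not compact, but has a compact, invariant neighborhood of $1$;
\item $Q$ has non-compact center;
\item $Q$ admits a strictly coarser Hausdorff group topology.
\end{enumerate}
\end{corollary}

\section{Almost connected groups and further examples}

Compact, normal subgroups do not affect our criterion.

\begin{lemma}\label{compact}
Let $L$ be a compact, normal subgroup of $G$. Then $\WAP(G)^\ast$ has a normal, virtual diagonal if and only if $\WAP(G/L)^\ast$ has one.
\end{lemma}

\begin{proof}
Let $\pi$ be the canonical map from $S=G_\WAP$ onto $(G/L)_\WAP$. By joint continuity, $sL=Ls$ for $s\in S$. The fibers of $\pi$ are the sets $sL$, since two distinct such sets are separated by a continuous function that may be averaged over $L$.

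If $\pi(S)$ is regular and $s\in S$, then $s\in stsL=stLs$ for some $t\in S$, so $S$ is regular. The converse is clear. Suppose that both are regular. By (W3), $\pi$ maps $E(S)$ onto $E(\pi(S))$. If $e,f\in E(S)$ have the same image, then $f\in eL$ and $e\in fL$, so that $f=ef=fe=e$. The two semilattices are thus isomorphic. Since $G$ is amenable if and only if $G/L$ is, Theorem \ref{main} applies.
\end{proof}

The next proposition belongs to the theory of Ruppert and Mayer (\cite{Rup}, \cite{May1}, \cite{May2}; see also the account in \cite{Spr2}). We include a proof of the form that we need. It uses Ruppert's theorem that all idempotents of $G_\WAP$ are central if $G$ is connected (\cite[Theorem III.5.1]{Rup}; see \cite[Section 3]{Lei}).

\begin{proposition}\label{nk}
Let $G=N\rtimes K$, where $N$ is a simply connected, nilpotent Lie group and $K$ is a compact, connected Lie group that fixes no non-zero vector of the Lie algebra $\n$ of $N$. Then $S=G_\WAP$ is regular, and $e\mapsto\operatorname{Lie}(N_e)$ is an order reversing bijection from $E(S)$ onto the set of $K$-invariant ideals of $\n$.
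\end{proposition}

\begin{proof}
Let $s\in\cl N\setminus N$ and $B_s:=\{z\in N:sz=s\}$. We claim that the closed subgroup $B_s$ meets the boundary of every compact neighborhood $C$ of $1$ in $N$. Choose a net $(x_\alpha)$ in $N$ converging to $s$, and let $\psi_\alpha(k):=x_\alpha^{-1}kx_\alpha k^{-1}\in N$ for $k\in K$. Let $U$ be a connected neighborhood of $1$ in $K$.

Assume that $\psi_\alpha(U)\subset C$ along a subnet. Since $K=U^m$ for some $m$ and $\psi_\alpha(kk')=\psi_\alpha(k)\,k\psi_\alpha(k')k^{-1}$, the sets $\psi_\alpha(K)$ then lie in a fixed compact set. This property survives if $(x_\alpha)$ is multiplied on the right by a bounded net in $N$. Let $(N_i)$ be the lower central series of $N$, and suppose that the $x_\alpha$ lie in $N_i$. Their images $\bar x_\alpha$ in the vector group $N_i/N_{i+1}$ are such that $k\cdot\bar x_\alpha-\bar x_\alpha$ is bounded uniformly in $k$ and $\alpha$. This vector group has no non-zero fixed vectors, so averaging over $K$ shows that $(\bar x_\alpha)$ is bounded. We can thus move the net into $N_{i+1}$ by a bounded correction. By induction, the original subnet is bounded, which contradicts $s\notin N$.

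Since $\psi_\alpha(1)=1$ and $U$ is connected, $\psi_\alpha(U)$ therefore meets $\partial C$ for all large $\alpha$. Passing to a subnet, we find $k_\alpha\to1$ with $\psi_\alpha(k_\alpha)\to z\in\partial C$. By joint continuity,
\[
 sz=\lim x_\alpha\psi_\alpha(k_\alpha)=\lim k_\alpha x_\alpha k_\alpha^{-1}=s.
\]
This proves the claim. In particular, $B_s$ is neither compact nor discrete.

We prove regularity by induction on $\dim N$. Since $S=\cl NK$, it suffices to show that $s\in sSs$ for $s$ as above. By (W3), the non-empty, compact semigroup $\cl{B_s}\setminus G$ contains an idempotent $e$. It is central, and $s=se$. By the claim for $e$, the identity component $A$ of $B_e$ is a non-trivial, closed, normal subgroup of $G$. The semigroup $eS$ is a homomorphic image of $(G/A)_\WAP$, which is regular by the induction hypothesis. Hence $s\in sSs$.

Let $e\in E(S)$. The homomorphism $S\to K$ shows that $N_e\subset N$. Let $N_e^0$ be the identity component of $N_e$. Then $N_e/N_e^0$ is discrete and normal in the connected group $G/N_e^0$, hence central, and hence fixed by $K$. So it is trivial, and $N_e$ is connected. By Proposition \ref{central}(ii), our map is injective, and it clearly reverses order.

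Finally, let $A$ be the exponential of a $K$-invariant ideal. By (W3), there is an idempotent $e\in\cl A$ such that $e\cl A$ is a group. This group is a compact subset of $Ge\cong G/N_e$. The homomorphism $S\to(G/A)_\WAP$ shows that $N_e\subset A$. Thus $A/N_e$ is a compact, simply connected, nilpotent Lie group, so that $N_e=A$.
\end{proof}

\begin{theorem}\label{conn}
The following are equivalent for an almost connected, locally compact group $G$:
\begin{enumerate}
\item $\WAP(G)^\ast$ has a normal, virtual diagonal.
\item There are an open subgroup $H$ of finite index and a compact, normal subgroup $L$ of $H$ such that $H/L\cong N\rtimes K$, where $N$ and $K$ are as in Proposition \ref{nk} and $\n$ has only finitely many $K$-invariant ideals.
\end{enumerate}
\end{theorem}

\begin{proof}
For the groups in Proposition \ref{nk}, chains of idempotents have at most $1+\dim\n$ elements. So their semilattice is piecewise linear if and only if it is finite. These groups are amenable. By Theorem \ref{main}, $\WAP(N\rtimes K)^\ast$ therefore has a normal, virtual diagonal if and only if $\n$ has finitely many $K$-invariant ideals. With Lemmas \ref{open} and \ref{compact}, this proves (ii) $\Longrightarrow$ (i).

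Suppose that (i) holds. By the Gleason--Yamabe theorem and the same two lemmas, we may suppose that $G$ is a connected Lie group. It is amenable, and all its quotients have compact center by Proposition \ref{reg}. Let $R$ be the radical of $G$ and $N$ its nilradical. Then $G/R$ is compact by amenability (see \cite{Pat}), and $R/N$ is compact because it is central in $G/N$. Factoring out the maximal torus of $N$, we may suppose that $N$ is simply connected. A maximal compact subgroup $K$ of $G$ is connected, meets $N$ trivially, and maps onto $G/N$. So $G=N\rtimes K$.

If $K$ fixed a non-zero vector of $\n$, it would fix one in some factor $N_i/N_{i+1}$ of the lower central series. Then $G/N_{i+1}$ would have non-compact center. Hence Proposition \ref{nk} applies, and the first paragraph completes the proof.
\end{proof}

If $G$ is minimally weakly almost periodic, then the homomorphism from $G_\WAP$ to the almost periodic compactification is injective on $G_\WAP\setminus G$. So $G_\WAP$ has at most two idempotents. The following example therefore refutes the conjecture from \cite{Run5}.

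\begin{example}\label{counter}
For positive integers $p$ and $q$, let $G_{p,q}:=\mathbb C^2\rtimes\mathbb T$ with the action $t\cdot(z,w):=(t^pz,t^qw)$. If $p\ne q$, there are exactly four invariant real subspaces. So $\WAP(G_{p,q})^\ast$ has a normal, virtual diagonal, although $G_{p,q}$ is not minimally weakly almost periodic. If $p=q$, every complex line is invariant. Then $(G_{p,q})_\WAP$ is regular and has no infinite tower, but there is no normal, virtual diagonal.
\end{example}

In general, ``piecewise linear'' cannot be replaced by ``finite'' in Theorem \ref{main}, and the condition on towers cannot be dropped.

\begin{example}\label{chain}
Give $X:=\{(i,m)\in\mathbb N^2:i\le m\}$ the product order, and let $A$ be the discrete vector space over $\mathbb F_2$ with basis $(\varepsilon_x)_{x\in X}$. Let $K$ be the group of linear maps $k$ with $k\varepsilon_x-\varepsilon_x\in\operatorname{span}\{\varepsilon_y:y<x\}$ for all $x$. Each $x$ has finitely many predecessors, so $K$ is compact in the topology of pointwise convergence. The group $G:=A\rtimes K$ is amenable. For $0\le j\le\infty$, it has the normal subgroup $A_j:=\operatorname{span}\{\varepsilon_{(i,m)}:i\le j\}$.

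Let $s\in\cl A$ be the limit of an ultrafilter $\mathcal U$ on $A$. For $a\in A$, let $\ell_i(a)$ be the largest $m$ such that the support of $a$ contains a point $(i',m)$ with $i'\ge i$, or $0$ if there is none. Let $j$ be the supremum of those $i$ for which $\ell_i\to\infty$ along $\mathcal U$, or $0$ if there are none.

Fix $y=(i,m)\in X$ with $i\le j$. For $\mathcal U$-almost all $a$, the support of $a$ contains a point $x=(i',\ell_i(a))>y$. Let $k_a\in K$ send $\varepsilon_x$ to $\varepsilon_x+\varepsilon_y$ and fix the other basis vectors. Then $k_a\to1$ along $\mathcal U$, and $k_aak_a^{-1}=a+\varepsilon_y$. Joint continuity gives $s\varepsilon_y=s$. Thus $st=s$ for all $t\in\cl{A_j}$. If $j<\infty$, then $\ell_{j+1}$ is bounded on a member of $\mathcal U$, so the coset $a+A_j$ is constant on a member of $\mathcal U$. In all cases, it follows that $s\in Ae_j$, where $e_j$ is a zero element of $\cl{A_j}$.

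Every $j$ occurs: use $a=0$, or a free ultrafilter on $\{\varepsilon_{(j,m)}:m\ge j\}$ or on $\{\varepsilon_{(m,m)}:m\ge1\}$. Zero elements are unique, so each $e_j$ is central. Hence $G_\WAP=\cl AK$ is the union of the groups $Ge_j$. For $j<j'$, the homomorphism onto $(G/A_j)_\WAP$ sends $e_j$, but not $e_{j'}$, to the identity. So $G_\WAP$ is regular, and its idempotents form the infinite chain
\[
 1=e_0>e_1>e_2>\dots>e_\infty.
\]
By Theorem \ref{main}, $\WAP(G)^\ast$ has a normal, virtual diagonal of norm one.

The same argument, applied in both coordinates, shows that $(G\times G)_\WAP$ is regular and that its semilattice is the square of this chain. The square has no infinite antichain, but the pairs $((e_k,e_{k-1}),(e_{k-1},e_k))$ form an infinite tower. Hence $\WAP(G\times G)^\ast$ has no normal, virtual diagonal.
\end{example}

\begin{remark}
Two auxiliary statements in the arXiv version of \cite{Run5} do not hold for all locally compact groups, which is why we have argued independently of that paper.

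For $G=G_{1,2}$, let $1,a,b,ab$ be the idempotents of $G_\WAP$. Then $\delta_a+\delta_b-\delta_{ab}$ is an identity for $M(G_\WAP\setminus G)$, although $G_\WAP\setminus G$ has none. This contradicts \cite[Corollary 2.3]{Run5}.

For $G=\mathbb C\rtimes\mathbb T$, let $(x_n)$ be translations tending to infinity, and let $e$ be their limit in $G_\WAP$. Let $\chi$ be a $w^\ast$-cluster point of the evaluations at $(x_n,x_n^{-1})$. Then $\delta_e\cdot\chi$ is evaluation at $(e,e)$. The projection $P$ of \cite[Lemma 3.2]{Run5} thus satisfies $\la P,\chi\ra=1$ and $\la P\cdot\delta_e,\chi\ra=0$, contrary to that lemma.
\end{remark}

\end{document}
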